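\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}_\varrho}
\newcommand{\TT}{\mathcal{T}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}^{d-1}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}{\stackrel{\scriptscriptstyle\mathrm{BD}}{\sim}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\BD}{\mathrm{BD}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
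\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[BD classes in substitution tiling spaces]{Bounded displacement classes in substitution tiling spaces: a complete criterion and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the tiling space of a primitive substitution rule in $\R^d$ to contain continuously many bounded displacement (BD) classes. It covers the borderline eigenvalue case, fractal tiles and infinite local complexity. Under finite local complexity it amounts to a finite system of linear equations. For translationally finite tilings above the borderline we also construct an invariant of the BD classes. The invariant is complete when there are no borderline eigenvalues, and under a non-degeneracy condition it shows that every class consists of boundedly many translation orbits.
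\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two discrete subsets of $\R^d$ are \emph{bounded displacement (BD) equivalent} if some bijection between them moves all points by a bounded distance. A set that is BD-equivalent to a lattice is \emph{uniformly spread}. Both notions pass to tilings by marking one point in each tile, and we write $\TT\bd\TT'$ for equivalent tilings. Laczkovich \cite{La} characterized uniformly spread sets by their discrepancy, and the analogous criterion for an arbitrary pair of Delone sets is given in \cite{FSS,SS22}.

Let $\varrho$ be a primitive substitution rule in $\R^d$ with inflation factor $\xi$, matrix $M_\varrho$ and tiling space $\X$, and let $\BD(\X)$ be the set of BD classes in $\X$. The leading eigenvalue of $M_\varrho$ is $\xi^d$. Among the other eigenvalues whose generalized eigenspace contains a vector with non-zero coordinate sum, let $\lambda_t$ be one of largest modulus (put $\lambda_t=0$ if there is none). Following \cite{So11,ACG}, Solomon \cite{So14} proved that, for tiles biLipschitz homeomorphic to balls, the tilings are uniformly spread if $|\lambda_t|<\xi^{d-1}$ and are not if $|\lambda_t|>\xi^{d-1}$. In \cite{So20} he showed that $|\BD(\X)|=\cont$ if $|\lambda_t|>\xi^{d-1}$, the tile boundaries have finite $\HH$-measure, and there is a suitable pair of patches with the same support. He conjectured that the patches are not needed. Smilansky and Solomon \cite{SS22}, and independently Frettl\"oh, Garber and Sadun \cite{FGS} under finite local complexity (FLC), then proved that a compact minimal space of Delone sets either consists of uniformly spread sets or contains $\cont$ classes. This gives the conjecture for biLipschitz balls.

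The dichotomy does not say which alternative holds for a given rule, and the recent survey \cite{SS26} leaves two cases undecided. One is that of irregular tiles, see \cite[Open Problem 5.19]{SS26}. The other is the borderline $|\lambda_t|=\xi^{d-1}$. There, extra polynomial growth of the discrepancy of inflated tiles is known to be an obstruction \cite[\S5]{SS26}, but two rules with the same tiles and the same matrix can behave differently \cite{FSS}. The dichotomy also does not say which tilings are equivalent to each other. In this paper we determine $|\BD(\X)|$ for every primitive rule, and we describe the classes above the borderline.

Tiles are images of prototiles $T_1,\dots,T_n$ under a group $G$ of isometries, which may consist of the translations alone, as in \cite{So20}; see \S\ref{sec:background}. Put $A=M_\varrho^T$, let $\uu$ be the vector of volumes of the prototiles, and decompose $\one=(1,\dots,1)^T$ as
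\begin{equation}\label{eq:one}
\one=\alpha\uu+\ww_>+\ww_=+\ww_<.
\end{equation}
Here $\alpha>0$, and the last three terms lie in the sums of the generalized eigenspaces of $A$ with $\xi^{d-1}<|\lambda|<\xi^d$, $|\lambda|=\xi^{d-1}$ and $|\lambda|<\xi^{d-1}$, respectively. Thus $\ww_>\ne0$ exactly when $|\lambda_t|>\xi^{d-1}$. For $\ww\in\C^n$ and a tile $T$ of type $i$, write $\ww(T)=w_i$. We call $\ww$ a \emph{coboundary} if, for some \emph{range} $r\ge0$, there is a bounded function $F$ on ordered pairs of tiles such that
\[
F(gT,gT')=F(T,T')=-F(T',T)\quad(g\in G),\qquad F(T,T')=0\ \text{ if }\dist(T,T')>r,
\]
and
\begin{equation}\label{eq:cob}
\ww(T)=\sum_{T'\in\TT}F(T,T')\qquad\text{for all }\TT\in\X\text{ and }T\in\TT.
\end{equation}
The essential point is that $F$ depends only on the two tiles, and not on the tiling around them.

\begin{thm}\label{thm:main}
Let $\varrho$ be a primitive substitution rule in $\R^d$.
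\begin{enumerate}
\item If $\ww_>+\ww_=$ is a coboundary, then every tiling in $\X$ is uniformly spread and $|\BD(\X)|=1$.
\item Otherwise no tiling in $\X$ is uniformly spread and $|\BD(\X)|=\cont$.
\end{enumerate}
In case (1) any range $r>0$ can be prescribed, and under FLC one can take $r=0$.
\end{thm}

Under FLC, \eqref{eq:cob} is therefore a finite linear system. It has one unknown for each class of pairs of touching tiles, and one equation for each way a tile can be surrounded. If $|\lambda_t|<\xi^{d-1}$ then $\ww_>+\ww_==0$, so the tilings are uniformly spread whatever the shape of the tiles. This answers the problem from \cite{SS26} mentioned above.

For tiles of finite perimeter the criterion is more explicit. This class includes all tiles with $\HH(\partial T)<\infty$. We denote the reduced boundary by $\partial^*T$.

\begin{thm}\label{thm:perimeter}
Let $\varrho$ be primitive, with prototiles of finite perimeter. Then $|\BD(\X)|=1$ if and only if $\ww_>=0$ and there are bounded Borel functions $f_i$ on $\partial^*T_i$ with
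\[
\ww_=(T_i)=\int_{\partial^*T_i}f_i\,d\HH,\qquad \sum_{T\in\TT}f_T=0\quad\HH\text{-a.e. for every }\TT\in\X,
\]
where $f_{gT_i}$ equals $f_i\circ g^{-1}$ on $\partial^*(gT_i)$ and vanishes elsewhere. In that case $A^p\ww_==\xi^{p(d-1)}\ww_=$ for some $p\ge1$.

In particular, if $|\lambda_t|\ge\xi^{d-1}$ and $\lambda_t/\xi^{d-1}$ is not a root of unity, then $|\BD(\X)|=\cont$.
\end{thm}

The last sentence contains the main theorem and the conjecture of \cite{So20}, for all the tiles allowed there.

We turn to the classes themselves. Let $x_T$ be the marked point of $T$. For $\TT\in\X$ define a distribution $\Phi^\TT$ by
\begin{equation}\label{eq:Phi}
\Phi^\TT(\phi)=\lim_{N\to\infty}\sum_{T\in\varrho^N\TT}(A^{-N}\ww_>)(T)\,\phi(\xi^{-N}x_T),\qquad\phi\in C_c^\infty(\R^d),
\end{equation}
where $A$ is inverted on the spectral subspace that contains $\ww_>$. The limit exists, see \S\ref{sec:operator}. It is a distributional version of the finitely additive measures of Bufetov and Solomyak \cite{BS}.

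\begin{thm}\label{thm:rigid}
Let $G$ be the group of translations, and let $\varrho$ be primitive with FLC.
\begin{enumerate}
\item If $\TT\bd\TT'$, then $\Phi^\TT$ is a translate of $\Phi^{\TT'}$.
\item The converse holds if $\ww_=$ is a coboundary, for instance if $M_\varrho$ has no eigenvalue of modulus $\xi^{d-1}$.
\item If the directional derivative $\partial_s\Phi^\TT$ is non-zero for every $s\in\R^d\setminus\{0\}$, then there is an $m_0$ such that every BD class in $\X$ is a union of at most $m_0$ translation orbits.
\end{enumerate}
The hypothesis of (3) does not depend on $\TT$. It holds if the tiles have finite perimeter, $|\lambda_t|>\xi^{d-1}$, and $\varrho$ commutes with a group of orthogonal maps acting irreducibly on $\R^d$ (for $d=1$ the trivial group will do).
\end{thm}

The first part of the next corollary decides all the rules with the tiles and the matrix of the two contrasting examples in \cite{FSS}. The second shows that the eigenvalue condition of \cite{So14,So20} is not sufficient for general tiles.

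\begin{cor}\label{cor:examples}
Let $G$ be the group of translations.
\begin{enumerate}
\item Let $\varrho$ be any rule on a unit square and a horizontal $3\times1$ rectangle with $M_\varrho=\left(\begin{smallmatrix}6&9\\1&6\end{smallmatrix}\right)$. Then $|\BD(\X)|=\cont$ if and only if two squares share a horizontal edge in some legal patch.
\item For every $d\ge1$ there is a primitive rule with $|\lambda_t|>\xi^{d-1}$ and $|\BD(\X)|=1$.
\item There is a primitive rule on two squares in the plane with $|\BD(\X)|=\cont$, for which every BD class consists of boundedly many translation orbits.
\end{enumerate}
\end{cor}

\begin{remark}
For tilings of the line by intervals, bounded discrepancy was characterized by Adamczewski \cite{Ad}, who also found the role of roots of unity, and in terms of coboundaries by Paquette and Son \cite{PS}. Theorems \ref{thm:main} and \ref{thm:perimeter} extend that picture to all dimensions. Kelly and Sadun \cite{KS} relate bounded and locally determined transport on tilings to cohomology, and our coboundaries are locally determined transports of a special kind. A statement in the spirit of Theorem \ref{thm:rigid} for one-dimensional cut-and-project sets is \cite[Corollary 1.3]{Gr}. When $\ww_=$ is not a coboundary we count the classes, but we do not obtain a complete invariant.
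\end{remark}

Our proofs use the known link between uniform spreading and bounded vector fields (see \cite{ST}), and an operator modelled on those of the theory of refinement equations (see \cite{CDM}). The main step is Proposition \ref{prop:key}. In place of a search for regions of large discrepancy, it applies Lebesgue's differentiation theorem to a vector field obtained in the scaling limit.

\section{Background and definitions}\label{sec:background}

Test functions are elements of $C_c^\infty(\R^d)$, and $B(x,r)$ is an open Euclidean ball. We put $\|\phi\|_{C^2(E)}=\max_{k\le2}\sup_E\|D^k\phi\|$, and $\phi^{(N)}(x)=\phi(\xi^{-N}x)$ for $N\in\Z$. The constants $C$ and $C_\phi$ may change from line to line. A general reference for tilings is \cite{BG}.

\subsection{Substitution tilings}
Fix a closed subgroup $K\le O(d)$, and let $G$ be the group of maps $x\mapsto Ox+a$ with $O\in K$ and $a\in\R^d$. As in \cite{SS26}, the \emph{prototiles} $T_1,\dots,T_n$ are only assumed to be compact sets with non-empty interior and boundary of measure zero. A \emph{tile of type $i$} is a pair $(i,g)$ with $g\in G$, and we write $gT_i$ both for the pair and for the underlying set. A \emph{patch} is a finite set of tiles with disjoint interiors, and its \emph{support} is their union. A \emph{tiling} is a set of tiles with disjoint interiors that covers $\R^d$. We fix interior points $x_i\in T_i$ and put $x_{gT_i}=gx_i$. The marked points of a tiling form a Delone set, that is, a uniformly discrete and relatively dense set.

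\begin{definition}
A \emph{substitution rule} with inflation factor $\xi>1$ assigns to each $T_j$ a patch $\varrho(T_j)$ with support $\xi T_j$. It acts on tiles by $\varrho(gT_j)=(\xi g\xi^{-1})\varrho(T_j)$, and on patches and tilings tile by tile. The $(i,j)$ entry of $M_\varrho$ is the number of tiles of type $i$ in $\varrho(T_j)$, and $\varrho$ is \emph{primitive} if a power of $M_\varrho$ is positive. A patch is \emph{legal} if it is contained in $\varrho^N(T)$ for some tile $T$ and some $N$. The space $\X$ consists of the tilings all of whose patches are legal. The rule has \emph{FLC} if for every $r$ there are finitely many legal patches of diameter at most $r$, up to $G$.
\end{definition}

\subsection{Further notations and properties}
From now on $\varrho$ is primitive. Since $A\uu=\xi^d\uu$, the Perron--Frobenius theorem gives \eqref{eq:one}. Each point of $T_j$ is within $C\xi^{-N}$ of the interior of a tile of $\xi^{-N}\varrho^N(T_j)$, so every tile is the closure of its interior. Hence a tile of $\TT$ that does not belong to a patch $P\subset\TT$ does not meet the interior of the support of $P$. The following facts are standard, and they do not require FLC.

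\begin{lem}\label{lem:standard}
The map $\varrho:\X\to\X$ is onto. For every legal patch $P$ there is an $L$ such that every ball of radius $L$, in every $\TT\in\X$, contains a copy $gP\subset\TT$ with $g\in G$.
\end{lem}

\begin{proof}
Exhaust $\TT$ by patches $P_k\subset\varrho(Q_k)$ with $Q_k$ legal. For a given tile $T$ only finitely many tiles $S$ satisfy $T\in\varrho(S)$. So along a diagonal subsequence the parent in $Q_k$ of each $T\in\TT$ is eventually constant, and these parents form a preimage of $\TT$ in $\X$. Next, primitivity gives an $N$ such that every $\varrho^N(T_j)$ contains a copy of $P$, and $\TT\in\varrho^N(\X)$.
\end{proof}

For $\TT\in\X$ we denote by $(\TT_N)_{N\ge0}$ any sequence in $\X$ with $\TT_0=\TT$ and $\varrho\TT_{N+1}=\TT_N$. Two tilings \emph{agree} on a set if they have the same tiles meeting it. If $K$ is trivial and $\varrho$ has FLC, then $\X$ is a compact metrizable space. In it, $\SS_N\to\SS$ means that there are $a_N\to0$ such that $\SS_N$ and $\SS+a_N$ agree on any given ball for all large $N$.

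\subsection{Bounded displacement equivalence}

\begin{thm}[{\cite[Theorem 2.3]{SS22}}]\label{thm:SS}
Two Delone sets $\Lambda,\Lambda'$ are BD-equivalent if and only if the ratio $|\#(\Lambda\cap U)-\#(\Lambda'\cap U)|/\HH(\partial U)$ is bounded as $U$ ranges over the translates of finite unions of half-open unit lattice cubes.
\end{thm}

We need a smooth form of this criterion. Fix a radial test function $\eta\ge0$ supported in $B(0,1)$ with $\int\eta=1$, and put $\eta_N=\xi^{-Nd}\eta^{(N)}$. For a distribution $f$ define
\[
[f]=\sup\big\{|f(\eta*\phi)|:\phi\in C_c^\infty(\R^d),\ \|\nabla\phi\|_{L^1}\le1\big\}\in[0,\infty].
\]
This extended seminorm is invariant under isometries, and it is lower semicontinuous under convergence of distributions.

\begin{lem}\label{lem:local}
Let $(y_a)$ be a family of points with at most $C$ members in any unit ball. Let $\nu_a$ be distributions with $|\nu_a(\phi)|\le C\|\phi\|_{C^2(B(y_a,C))}$ and $\nu_a(1)=0$. Then $[\sum_a\nu_a]\le C'$, where $C'$ depends only on $C$, $d$ and $\eta$.
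\end{lem}

\begin{proof}
Let $\psi=\eta*\phi$. Since $\nabla\psi=\eta*\nabla\phi$, we have
\[
|\nu_a(\psi)|=|\nu_a(\psi-\psi(y_a))|\le C''\int_{B(y_a,C+1)}|\nabla\phi|.
\]
These balls have bounded overlap, and we sum over $a$.
\end{proof}

\begin{lem}\label{lem:BD}
Write $\delta_\Lambda=\sum_{x\in\Lambda}\delta_x$. Delone sets $\Lambda,\Lambda'$ are BD-equivalent if and only if $[\delta_\Lambda-\delta_{\Lambda'}]<\infty$. The set $\Lambda$ is BD-equivalent to a lattice of density $\beta$ if and only if $[\delta_\Lambda-\beta]<\infty$.
\end{lem}

\begin{proof}
Given a bijection $b$ with bounded displacement, apply Lemma \ref{lem:local} to the measures $\delta_x-\delta_{b(x)}$. Conversely, suppose that $f=\delta_\Lambda-\delta_{\Lambda'}$ has $[f]<\infty$, and let $U$ be as in Theorem \ref{thm:SS}. Mollifying $1_U$ gives $|f(\eta*1_U)|\le[f]\,\HH(\partial U)$. The functions $\eta*1_U$ and $1_U$ differ only within distance $1$ of $\partial U$, where $\Lambda$ and $\Lambda'$ have $O(\HH(\partial U))$ points. So Theorem \ref{thm:SS} applies. Finally, a lattice $\Gamma$ of density $\beta$ has $[\delta_\Gamma-\beta]<\infty$, by Lemma \ref{lem:local} applied on fundamental domains.
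\end{proof}

\section{Proof of Corollary \ref{cor:examples}}\label{sec:examples}

In this section we take the three theorems for granted.

(1) Here $\xi=3$, the eigenvalues are $9$ and $3$, and $\one=\frac23\uu+\ww_=$ with $\ww_==(\frac13,-1)^T$. The vertices of any legal patch lie in a translate of $\Z^2$. The substituted square contains a row of three squares, so two squares share a vertical edge.

Suppose that two squares also share a horizontal edge. For any functions $f_i$ as in Theorem \ref{thm:perimeter}, the integrals of $f_1$ over opposite sides of the square then cancel. This contradicts $\int f_1=\frac13$, so $|\BD(\X)|=\cont$.

Suppose instead that no two squares share a horizontal edge. Then each square lies directly below a rectangle, and a rectangle has at most three squares directly below it. The Perron eigenvector of $M_\varrho$ is $(3,1)^T$, so squares are three times as frequent as rectangles. If some rectangle had fewer than three squares below it, then such rectangles would have positive lower density by Lemma \ref{lem:standard}, which is impossible. Put $F(T,T')=-F(T',T)=\frac13$ when $T$ is a square directly below a rectangle $T'$, and $F=0$ on all other pairs. Then \eqref{eq:cob} holds for $\ww_=$, and $|\BD(\X)|=1$.

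(2) Let $E\subset[0,1]$ be the Cantor set of numbers with base $5$ digits in $\{0,4\}$. Divide each gap of $E$ in the ratio $2:1$. Let $T_1$ be the union of $E$ and the closed left parts, and let $T_2$ be the union of $E$ and the closed right parts. These are prototiles that together tile $[0,1]$, and
\[
5T_1=T_1\cup[1,3]\cup(T_1+4),\qquad 5T_2=T_2\cup[3,4]\cup(T_2+4).
\]
Tiling each unit interval by one copy of $T_1$ and one of $T_2$ gives a rule with matrix $\left(\begin{smallmatrix}4&1\\2&3\end{smallmatrix}\right)$. This matrix has the eigenvalue $2$, with eigenvector $(1,-2)^T$. The induced rule on the tiles $T_i\times[0,1]^{d-1}$ thus has $\lambda_t=2\cdot5^{d-1}>\xi^{d-1}$. But all of its tilings are translates of one $\Z^d$-periodic tiling.

(3) Let $T_1,T_2$ be squares of sides $1$ and $2$, and let $\xi=4$. Tile $4T_1$ by a central large square and $12$ small ones. Tile $4T_2$ by a central $4\times4$ block of small squares and $12$ large ones around it. This rule has FLC and commutes with the rotation by $\pi/2$. Its matrix is $\left(\begin{smallmatrix}12&16\\1&12\end{smallmatrix}\right)$, and $\lambda_t=8>4$. Theorems \ref{thm:perimeter} and \ref{thm:rigid} apply. \qed

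\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The refinement operator}\label{sec:operator}
Let $\widehat T$ denote the convex hull of $T$. Let $\DD$ be the space of tuples $\mu=(\mu_1,\dots,\mu_n)$ of complex distributions such that $\mu_i$ is supported in $T_i$ and $|\mu_i(\phi)|\le C\|\phi\|_{C^2(\widehat T_i)}$ for all $i$ and $\phi$. With the least such $C$ as the norm, $\DD$ is a Banach space. The \emph{mass} of $\mu$ is $m(\mu)=(\mu_i(1))_i\in\C^n$. For a tile $T=gT_i$, and for a patch or tiling $P$, put
\[
\mu_T(\phi)=\mu_i(\phi\circ g),\qquad \mu^P=\sum_{T\in P}\mu_T.
\]
Two elements of $\DD$ matter most: $\delta=(\delta_{x_i})_i$, and the tuple $\ell$ of Lebesgue measures on the prototiles. For every tiling $\TT$, the measure $\delta^\TT$ counts the marked points and $\ell^\TT$ is Lebesgue measure.

Define a bounded operator $R$ on $\DD$ by $(R\mu)_j(\phi)=\mu^{\varrho(T_j)}(\phi^{(1)})$. Then $mR=Am$, $R\ell=\xi^d\ell$, and
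\begin{equation}\label{eq:scale}
(R^N\mu)^P(\phi)=\mu^{\varrho^NP}(\phi^{(N)}).
\end{equation}
A ball of given radius meets boundedly many tiles. Hence, uniformly in $\TT\in\X$, $g\in G$ and $N\ge0$,
\begin{equation}\label{eq:bound}
|\mu^\TT(\phi\circ g)|\le C_\phi\|\mu\|,\qquad \|\mu^\TT*\phi^{(N)}\|_\infty\le C_\phi\|R^N\mu\|.
\end{equation}
The second bound follows from the first by applying \eqref{eq:scale} with $P=\TT_N$. Lemma \ref{lem:standard} has the following consequence.
\begin{enumerate}
\item[(Rep)] For $\TT\in\X$ and a bounded set $E$ there is an $L$ with the following property. For all $\TT'\in\X$ and $z\in\R^d$ there is a $g\in G$ such that $gE\subset B(z,L)$ and $\mu^{\TT'}(\phi\circ g^{-1})=\mu^\TT(\phi)$ for all $\mu\in\DD$ and all $\phi$ supported in $E$.
\end{enumerate}

\begin{lem}\label{lem:spectrum}
There is a decomposition $\DD=\C\ell\oplus\EE_>\oplus\EE_=\oplus\DD_<$ into closed $R$-invariant subspaces with the following properties. The spaces $\EE_>$ and $\EE_=$ are finite-dimensional, and the eigenvalues of $R$ on them satisfy $\xi^{d-1}<|\lambda|<\xi^d$ and $|\lambda|=\xi^{d-1}$, respectively. The spectral radius of $R$ on $\DD_<$ is less than $\xi^{d-1}$. The corresponding decomposition of $\delta$ is
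\begin{equation}\label{eq:delta}
\delta=\alpha\ell+\mu_>+\mu_=+\mu_<,\qquad\text{with }\ m(\mu_>)=\ww_>,\quad m(\mu_=)=\ww_=.
\end{equation}
\end{lem}

\begin{proof}
Let $k\in\{1,2\}$, and suppose that every $\mu_i$ annihilates the polynomials of degree less than $k$. For $T\in\varrho^N(T_j)$, subtracting a Taylor polynomial at $x_T$ gives $|\mu_T(\phi^{(N)})|\le C\xi^{-kN}\|\mu\|\|\phi\|_{C^2(\widehat T_j)}$. There are $O(\xi^{Nd})$ such tiles, so
\begin{equation}\label{eq:moments}
\|R^N\mu\|\le C\xi^{N(d-k)}\|\mu\|.
\end{equation}
For $k=2$ these $\mu$ form a closed subspace of finite codimension. So $R^N$ is the sum of an operator of finite rank and an operator of norm $O(\xi^{N(d-2)})$, and the essential spectral radius of $R$ is at most $\xi^{d-2}$ \cite{Nu}. That is, outside any larger disc centered at $0$, the spectrum consists of finitely many eigenvalues of finite algebraic multiplicity. We decompose $\DD$ by the Riesz projections. Since $mR=Am$, the map $m$ intertwines them with the spectral projections of $A$.

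By \eqref{eq:moments} with $k=1$, the kernel of $m$ contains no eigenvector with $|\lambda|>\xi^{d-1}$. So $m$ embeds the spectral subspace for $|\lambda|\ge\xi^d$ in $\C\uu$, and this subspace is $\C\ell$. Since $m(\delta)=\one$, we obtain \eqref{eq:delta}.
\end{proof}

By \eqref{eq:bound} and Lemma \ref{lem:spectrum},
\begin{equation}\label{eq:mean}
\|\mu^\TT*\eta_N\|_\infty\to0\qquad\text{for }\mu\in\EE_>\oplus\EE_=\oplus\DD_<.
\end{equation}
In particular, $\delta^\TT*\eta_N\to\alpha$ uniformly.

We can now identify $\Phi^\TT$. For $\ww\in\C^n$ put $\ww\delta=(w_i\delta_{x_i})_i$. By \eqref{eq:scale}, the sum in \eqref{eq:Phi} equals $(R^N\nu_N)^\TT(\phi)$, where $\nu_N=(A^{-N}\ww_>)\delta$. The element $\nu_N-R^{-N}\mu_>$ has mass zero and norm $o(\xi^{-N(d-1)})$. So \eqref{eq:moments} gives $R^N\nu_N\to\mu_>$, and
\[
\Phi^\TT=\mu_>^\TT.
\]
The same estimate shows that the limit in \eqref{eq:Phi} does not depend on the choice of the points $x_i$.

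\subsection{Tame elements and null elements}
Call $\mu\in\DD$ \emph{tame} if $[\mu^\TT]<\infty$, and \emph{null} if $\mu^\TT=0$. By (Rep), neither the value of $[\mu^\TT]$ nor the vanishing of $\mu^\TT$ depends on $\TT\in\X$. A null element need not be zero, because the contributions of adjacent tiles can cancel. By Lemma \ref{lem:local}, every element of mass zero is tame.

\begin{lem}\label{lem:small}
Every $\mu\in\DD_<$ is tame. The tame elements and the null elements form $R$-invariant subspaces of $\DD$.
\end{lem}

\begin{proof}
The test function $\eta_0-\eta_1$ has integral zero, so it equals $\dv\zeta$ for a smooth compactly supported vector field $\zeta$. Rescaling and summing gives
\begin{equation}\label{eq:telescope}
\mu^\TT*\eta=\mu^\TT*\eta_N+\dv\sum_{k=0}^{N-1}\xi^{-k(d-1)}\,\mu^\TT*\zeta^{(k)}.
\end{equation}
Let $\mu\in\DD_<$. By \eqref{eq:bound}, the vector field on the right is bounded by $C\sum_k\xi^{-k(d-1)}\|R^k\mu\|<\infty$, for every $N$. The first term tends to zero by \eqref{eq:mean}. Integrating against $\phi$ shows that $\mu$ is tame.

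For any $\mu$, \eqref{eq:scale} gives $(R\mu)^\TT(\eta*\phi)=\mu^{\varrho\TT}(\eta_1*\phi^{(1)})$. Together with \eqref{eq:telescope} for $\varrho\TT$ and $N=1$, this shows that $R$ preserves tameness. It preserves nullity by \eqref{eq:scale}.
\end{proof}

Put $\EE=\EE_>\oplus\EE_=$, and let $\NN$ be the space of null elements of $\EE$.

\begin{prop}\label{prop:key}
Every tame element of $\EE$ is null.
\end{prop}

\begin{proof}
Otherwise $R$ has an eigenvector in the quotient of the space of tame elements of $\EE$ by $\NN$. So there are a tame $\mu\in\EE\setminus\NN$ and a $\lambda$ with $|\lambda|\ge\xi^{d-1}$ such that $R\mu-\lambda\mu\in\NN$. Fix $\TT\in\X$. By \eqref{eq:scale},
\begin{equation}\label{eq:eigen}
\lambda^N\mu^\TT(\phi)=\mu^{\varrho^N\TT}(\phi^{(N)})
\end{equation}
for every test function $\phi$. We have $(\eta_{-N}*\phi)^{(N)}=\eta*\phi^{(N)}$ and $[\mu^{\varrho^N\TT}]=[\mu^\TT]$. Therefore
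\[
|\mu^\TT(\eta_{-N}*\phi)|\le|\lambda|^{-N}\xi^{N(d-1)}\,[\mu^\TT]\,\|\nabla\phi\|_{L^1}.
\]
Let $N\to\infty$. As $\mu$ is not null, we get $|\lambda|=\xi^{d-1}$, and $|\mu^\TT(\phi)|\le[\mu^\TT]\|\nabla\phi\|_{L^1}$ for all $\phi$. By the Hahn--Banach theorem there is a vector field $W\in L^\infty(\R^d;\C^d)$ with
\[
\mu^\TT(\phi)=\int W\cdot\nabla\phi\qquad\text{for all test functions }\phi.
\]

Let $z$ be a Lebesgue point of $W$, and fix $\phi$ with $\mu^\TT(\phi)=1$. By (Rep) there are a constant $L$ and isometries $g_N\in G$ such that $\phi\circ g_N^{-1}$ is supported in $B(\xi^Nz,L)$ and $\mu^{\varrho^N\TT}(\phi\circ g_N^{-1})=1$. Put $\psi_N=(\phi\circ g_N^{-1})^{(-N)}$. Using \eqref{eq:eigen} and $\int\nabla\psi_N=0$, we obtain
\[
1=\xi^{N(d-1)}\Big|\int(W-W(z))\cdot\nabla\psi_N\Big|\le\|\nabla\phi\|_\infty\,\xi^{Nd}\int_{B(z,L\xi^{-N})}|W-W(z)|.
\]
The right-hand side tends to zero, a contradiction.
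\end{proof}

\begin{lem}\label{lem:cob}
If $m(\mu)$ is a coboundary, then $\mu$ is tame. If $\mu$ is null, then $m(\mu)$ is a coboundary of every range $r>0$.
\end{lem}

\begin{proof}
If $\ww=m(\mu)$ satisfies \eqref{eq:cob}, then
\[
(\ww\delta)^\TT=\tfrac12\sum_{T,T'\in\TT}F(T,T')\,(\delta_{x_T}-\delta_{x_{T'}}).
\]
So $\ww\delta$ is tame by Lemma \ref{lem:local}. Since $\mu-\ww\delta$ has mass zero, $\mu$ is tame too.

Now let $\mu$ be null. Choose $k$ with $\xi^{-k}<r$, and put
\[
\psi_T=1_T*\eta_{-k},\qquad F(T,T')=\mu_T(\psi_{T'})-\mu_{T'}(\psi_T).
\]
The function $F$ is bounded and antisymmetric, and it vanishes when $\dist(T,T')>r$. It is $G$-invariant because $\eta$ is radial. For $\TT\in\X$ we have $\sum_{T'\in\TT}\psi_{T'}=1$, and hence
\[
\sum_{T'\in\TT}F(T,T')=\mu_T(1)-\mu^\TT(\psi_T)=\mu_T(1).\qedhere
\]
\end{proof}

\subsection{Counting the classes}
The next proposition is a variant of the dichotomy of \cite{SS22,FGS}. It needs a proof because $\X$ need not be compact. As in \cite{So20}, the tilings are built as increasing unions of substituted patches.

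\begin{prop}\label{prop:count}
If $\delta-\alpha\ell$ is not tame, then $|\BD(\X)|=\cont$.
\end{prop}

\begin{proof}
Clearly $|\X|\le\cont$. Put $D(\TT,\TT')=[\delta^\TT-\delta^{\TT'}]$.

Let $\Omega$ be the set of sequences of tiles $\omega=(S_0,S_1,\dots)$ such that $S_0=OT_1$ for some $O\in K$ and $S_k\in\varrho(S_{k+1})$ for all $k$. Given $S_k$, the tile $S_{k+1}$ is determined by its type and by the place of $S_k$ among its children. So $\Omega$ is the product of $K$ with a space of infinite paths in a finite graph, and it is compact and metrizable. Changing $O$ rotates the whole sequence. The patches $\varrho^k(S_k)$ increase, and we denote their union by $\TT_\omega$. The condition that $\TT_\omega$ covers a given ball about the origin is open, and it is dense by primitivity. Hence $\Omega_0=\{\omega:\TT_\omega\in\X\}$ is a dense $G_\delta$ set, and so a non-empty Polish space. The functions $\omega\mapsto\delta^{\TT_\omega}(\phi)$ are continuous on $\Omega_0$. It follows that the sets
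\[
U_q=\{(\omega,\omega')\in\Omega_0^2:D(\TT_\omega,\TT_{\omega'})>q\},\qquad q=1,2,\dots,
\]
are open. We claim that they are dense.

Suppose that $U_q$ is not dense. Then there are a tiling $\SS$ and a non-empty open set $U\subset\Omega_0$ such that $D(\TT_\omega,\SS)\le q$ for all $\omega\in U$. We may assume that $U$ is defined by fixing the first $N$ steps of the path and requiring that $O$ lie in an open set $K'\subset K$. On $U$ we then have $S_N=OS$ for a fixed tile $S$. Choose $O_1,\dots,O_p\in K$ with $K=\bigcup_jO_jK'$.

Fix $(S_k^*)\in\Omega_0$, let $\TT$ be its tiling, and take $\TT_N=\bigcup_{k\ge N}\varrho^{k-N}(S_k^*)$. By Lemma \ref{lem:standard}, for every $x\in\R^d$ there is a tile $O'S+b\in\TT_N$ with $|\xi^Nb-x|\le L$, where $L$ does not depend on $x$. Write $O'=O_jO$ with $O\in K'$. The ancestors of this tile eventually coincide with the tiles $S_k^*$. After the isometry that takes $O'S+b$ to $OS$, they continue the prescribed $N$ steps to an $\omega\in U$ with $\TT_\omega=O_j^{-1}(\TT-\xi^Nb)$. Thus $D(\TT-\xi^Nb,O_j\SS)\le q$. By Lemma \ref{lem:local},
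\[
\min_jD(\TT-x,O_j\SS)\le q+C\qquad\text{for all }x\in\R^d.
\]
So the translates of $\TT$ are covered by finitely many sets of finite $D$-diameter. Any two translates are at finite distance, and therefore $\sup_xD(\TT,\TT-x)<\infty$. Averaging against $\eta_k(x)\,dx$ gives $\sup_k[\delta^\TT-\delta^\TT*\eta_k]<\infty$. By \eqref{eq:mean} and lower semicontinuity, $[\delta^\TT-\alpha]<\infty$, contrary to the hypothesis. This proves the claim.

Since $U_1$ is dense and misses the diagonal, $\Omega_0$ has no isolated points. Mycielski's theorem \cite[Theorem 19.1]{Ke} says that a comeager subset of the square of a non-empty perfect Polish space contains all pairs of distinct points of some Cantor set. Apply it to $\bigcap_qU_q$. By Lemma \ref{lem:BD}, the resulting $\cont$ tilings are pairwise BD-non-equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:delta} and Lemma \ref{lem:small}, $\delta-\alpha\ell$ is tame if and only if $\mu_>+\mu_=$ is tame. By Proposition \ref{prop:key} and Lemma \ref{lem:cob}, this happens if and only if $\mu_>+\mu_=$ is null, and if and only if $\ww_>+\ww_=$ is a coboundary. Any range $r>0$ is then possible. Under FLC the distances between disjoint tiles of a legal patch are bounded below, so range $0$ is possible too.

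If $\delta-\alpha\ell$ is tame, then by Lemma \ref{lem:BD} all tilings in $\X$ are BD-equivalent to one lattice of density $\alpha$. If it is not, Proposition \ref{prop:count} gives $|\BD(\X)|=\cont$. In that case no tiling is uniformly spread. Indeed, if $[\delta^\TT-\beta]<\infty$, then testing against $\phi=\eta_N$ and using \eqref{eq:mean} gives $\beta=\alpha$, so $\delta-\alpha\ell$ would be tame.
\end{proof}

\section{Proof of Theorem \ref{thm:perimeter}}\label{sec:perimeter}

In this section the prototiles have finite perimeter, and $\sigma_i$ is the restriction of $\HH$ to $\partial^*T_i$. We use two facts about a set $U$ of finite perimeter, see \cite[Chapter 3]{AFP}. First, $U$ has density $\frac12$ at every point of $\partial^*U$. Second, by the relative isoperimetric inequality, if $U$ and its complement both occupy volume at least $v>0$ in a ball $B$, then $\HH(\partial^*U\cap B)\ge c(v,d)>0$.

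\begin{lem}\label{lem:flux}
We have $\NN\subset\EE_=$, and $R$ is diagonalizable on $\NN$. Every $\mu\in\NN$ has the form $(f_i\sigma_i)_i$ with bounded functions $f_i$.
\end{lem}

\begin{proof}
Let $\mu\in\NN$, and choose $\TT\in\X$ containing $P=\varrho^N(T_j)$. Put $U=\xi^NT_j$ and $\chi=1_U*\eta$. Subtracting $\mu^\TT(\chi\phi^{(N)})=0$ from \eqref{eq:scale} gives
\[
(R^N\mu)_j(\phi)=\sum_{T\in P}\mu_T\big((1-\chi)\phi^{(N)}\big)-\sum_{T\in\TT\setminus P}\mu_T\big(\chi\phi^{(N)}\big).
\]
The term of $T$ vanishes unless there are both a tile of $P$ and a tile of $\TT\setminus P$ within distance $2$ of $T$. In that case a ball $B(x_T,L)$ of fixed radius contains these two tiles, so $\HH(\partial^*U\cap B(x_T,L))\ge c$. Moreover, for every $y$ in this ball, the term has modulus at most $C\|\mu\|(|\phi^{(N)}(y)|+C_\phi\xi^{-N})$. Average over $y\in\partial^*U\cap B(x_T,L)$ and sum over $T$. Since the balls have bounded overlap,
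\begin{equation}\label{eq:flux}
|(R^N\mu)_j(\phi)|\le C\|\mu\|\,\xi^{N(d-1)}\Big(\int|\phi|\,d\sigma_j+C_\phi\xi^{-N}\Big),
\end{equation}
where $C$ does not depend on $\phi$ or $N$.

As $\NN$ is finite-dimensional, the powers of $\xi^{1-d}R$ are bounded on $\NN$. The eigenvalues of this operator have modulus at least $1$. So they have modulus $1$, and the operator is diagonalizable. For an eigenvector $\mu$, letting $N\to\infty$ in \eqref{eq:flux} gives $|\mu_j(\phi)|\le C\|\mu\|\int|\phi|\,d\sigma_j$. Hence $\mu_j=f_j\sigma_j$ with $f_j\in L^\infty(\sigma_j)$, and the general case follows by linearity.
\end{proof}

\begin{lem}\label{lem:roots}
Every eigenvalue of $\xi^{1-d}R$ on $\NN$ is a root of unity.
\end{lem}

\begin{proof}
Let $(f_i\sigma_i)_i\in\NN$ be an eigenvector with eigenvalue $\gamma$. The eigenvalue equation reads
\begin{equation}\label{eq:boundary}
\sum_{T\in\varrho(T_j)}f_T(\xi x)=\gamma f_j(x)\qquad\text{for }\HH\text{-a.e. }x.
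\end{equation}
Because of the density $\frac12$, a point lies in the reduced boundaries of at most two tiles of a tiling. By nullity, for almost every $x$ the sum in \eqref{eq:boundary} therefore has either at most one non-zero term, or exactly two that cancel. In both cases, taking an odd power $k$ commutes with taking the sum. So \eqref{eq:boundary} also holds with $f_i^k$ and $\gamma^k$ in place of $f_i$ and $\gamma$. Thus $(f_i^k\sigma_i)_i\in\DD$ is an eigenvector of $R$ with eigenvalue $\xi^{d-1}\gamma^k$, for every odd $k\ge1$. By Lemma \ref{lem:spectrum} there are only finitely many eigenvalues of modulus $\xi^{d-1}$, so $\gamma$ is a root of unity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perimeter}]
If $|\BD(\X)|=1$, then $\mu_>+\mu_=\in\NN$ by the proof of Theorem \ref{thm:main}. Lemma \ref{lem:flux} gives $\mu_>=0$ and $\mu_==(f_i\sigma_i)_i$. The two conditions on the $f_i$ say that this element has mass $\ww_=$ and is null. By Lemmas \ref{lem:flux} and \ref{lem:roots}, some power of $\xi^{1-d}R$ is the identity on $\NN$. Applying $m$ gives $A^p\ww_==\xi^{p(d-1)}\ww_=$.

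Conversely, if $\ww_>=0$ and such functions exist, then $(f_i\sigma_i)_i$ is a null element of $\DD$ with mass $\ww_>+\ww_=$. Lemma \ref{lem:cob} and Theorem \ref{thm:main} give $|\BD(\X)|=1$.

Finally, generalized eigenvectors of $M_\varrho$ and of $M_\varrho^T$ with different eigenvalues are orthogonal for the bilinear pairing. So $\one$ has a non-zero component in the generalized eigenspace of $A$ for $\lambda_t\neq0$, and the last assertion follows.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

In this section $G$ is the group of translations and $\varrho$ has FLC. Let $\WW=(\EE_>)^d$, with $R$ acting coordinatewise. For $\nu=(\nu_1,\dots,\nu_d)\in\WW$ put $\dv\nu^\TT=\sum_i\partial_i\nu_i^\TT$. By \eqref{eq:scale},
\begin{equation}\label{eq:divscale}
\dv(R^N\nu)^\TT(\phi)=\xi^N\dv\nu^{\varrho^N\TT}(\phi^{(N)}).
\end{equation}
By (Rep), the subspace $\WW_0=\{\nu:\dv\nu^\TT=0\}$ does not depend on $\TT$. By \eqref{eq:divscale} it is invariant under $R$, and hence under $R^{-1}$. For $Z\subset\EE_>$ define the subspace
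\[
V(Z)=\{s\in\R^d:\partial_s\mu^\TT=0\text{ for all }\mu\in Z\}.
\]
The condition $\partial_s\mu^\TT=0$ says that $s\otimes\mu=(s_1\mu,\dots,s_d\mu)$ lies in $\WW_0$. So $V(Z)$ does not depend on $\TT$, and $V(RZ)=V(Z)$.

The first lemma says that a non-zero derivative of one of our distributions is rougher than the distributions themselves.

\begin{lem}\label{lem:rough}
Let $\SS,\SS'\in\X$, $\mu\in\EE_>$ and $\nu\in\WW$. If $\dv\nu^{\SS'}=\mu^\SS-\mu^{\SS'}$ on some ball $B$, then $\nu\in\WW_0$.
\end{lem}

\begin{proof}
Choose finitely many test functions $\phi_l$ such that $|\kappa|=\sum_l|\dv\kappa^{\SS'}(\phi_l)|$ is a norm on $\WW/\WW_0$. By (Rep), for large $N$ there are translates $\phi_{l,N}$ of the $\phi_l$, supported in $\xi^NB$, with $\dv\kappa^{\varrho^N\SS'}(\phi_{l,N})=\dv\kappa^{\SS'}(\phi_l)$ for all $\kappa\in\WW$. Test the hypothesis against $\phi_{l,N}^{(-N)}$. By \eqref{eq:scale} and \eqref{eq:divscale},
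\[
\xi^N\dv(R^{-N}\nu)^{\SS'}(\phi_l)=(R^{-N}\mu)^{\varrho^N\SS}(\phi_{l,N})-(R^{-N}\mu)^{\varrho^N\SS'}(\phi_{l,N}).
\]
By \eqref{eq:bound} the right-hand side is $O(\|R^{-N}\mu\|)=o(\xi^{-N(d-1)})$. Hence $|R^{-N}\nu|=o(\xi^{-Nd})$. The norm of $R^N$ on $\WW/\WW_0$ is $o(\xi^{Nd})$, so $|\nu|=0$.
\end{proof}

\begin{lem}\label{lem:isolated}
For all $\SS,\SS'\in\X$ there is an $\varepsilon\in(0,1)$ with the following property. If $\mu\in\EE_>$, $|s|<\varepsilon$ and $\mu^\SS=\mu^{\SS'+s}$ on $B(0,1)$, then $s\in V(\mu)$.
\end{lem}

\begin{proof}
Otherwise there are $s_k\to0$ and $\mu_k\in\EE_>$ with $\mu_k^\SS=\mu_k^{\SS'+s_k}$ on $B(0,1)$ and $\nu_k=s_k\otimes\mu_k\notin\WW_0$. After rescaling $\mu_k$ and passing to a subsequence, the classes of $\nu_k$ converge in $\WW/\WW_0$ to the class of some $\nu\notin\WW_0$. For $\phi$ supported in $B(0,1)$,
\[
(\mu_k^\SS-\mu_k^{\SS'})(\phi)=\mu_k^{\SS'}\big(\phi(\cdot+s_k)-\phi\big)=-\int_0^1\dv\nu_k^{\SS'}\big(\phi(\cdot+us_k)\big)\,du\longrightarrow-\dv\nu^{\SS'}(\phi).
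\]
The restrictions to $B(0,1)$ of the distributions $\mu^\SS-\mu^{\SS'}$, $\mu\in\EE_>$, form a finite-dimensional space, which is therefore closed. So this space contains the restriction of $\dv\nu^{\SS'}$, contradicting Lemma \ref{lem:rough}.
\end{proof}

\begin{lem}\label{lem:grass}
Let $Y\subset\EE_>$ be a subspace of dimension $k\ge1$, and let $\MM$ be the set of limit points of $(R^NY)_{N\ge0}$ in the Grassmannian. Then $R\MM=\MM$, and $V(Z)$ is the same for all $Z\in\MM$.
\end{lem}

\begin{proof}
Let $y\in\bigwedge^k\EE_>$ represent $Y$. By the Jordan decomposition,
\[
(\textstyle\bigwedge^kR)^Ny=N^q\tau^N\big(\sum_j\gamma_j^Ny_j+o(1)\big),
\]
where $\tau>0$, $|\gamma_j|=1$, and the $y_j$ are eigenvectors with distinct eigenvalues $\tau\gamma_j$. The limit points of the powers of $(\gamma_j)_j$ form a compact group $\Gamma$, and $\MM$ is represented by the vectors $\sum_jc_jy_j$ with $c\in\Gamma$. The map $R$ acts on $\Gamma$ as multiplication by $(\gamma_j)_j$. So $R\MM=\MM$, and every $R$-orbit in $\MM$ is dense. For each $s$ the set $\{Z\in\MM:s\in V(Z)\}$ is closed and $R$-invariant, so it is either empty or all of $\MM$.
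\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
(1) Let $\TT\bd\TT'$. For $t\in\R^d$ put $Y_t=\{\mu\in\EE_>:\mu^\TT=\mu^{\TT'+t}\}$. After translating $\TT'$, we may assume that $\dim Y_t$ is maximal at $t=0$. We show that $\mu_>\in Y_0$. Suppose not, and put $Y=Y_0\oplus\C\mu_>$ and $k=\dim Y$. We will find a $t$ with $\dim Y_t\ge k$, which is a contradiction. Let $\MM$ be as in Lemma \ref{lem:grass}, and let $V$ be the common value of $V(Z)$ on $\MM$.

\emph{Step 1: approximate coincidence.} Put $\Delta_N(\mu)=\mu^{\TT_N}-\mu^{\TT'_N}$, so that $\Delta_N(R^N\mu)(\phi)=\Delta_0(\mu)(\phi^{(N)})$. This vanishes for $\mu\in Y_0$ and for $\mu=\ell$. For $\mu=\delta$ it is $O(\xi^{N(d-1)})$, because a bijection with bounded displacement changes the value of $\phi^{(N)}$ at $O(\xi^{Nd})$ points, each time by $O(\xi^{-N})$. Choose $\theta>\xi^{d-1}$ smaller than the moduli of all the eigenvalues of $R$ on $\EE_>$. Then $\|R^N(\mu_=+\mu_<)\|=O(\theta^N)$. By \eqref{eq:delta} and \eqref{eq:bound}, uniformly in $\mu\in Y$,
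\begin{equation}\label{eq:approx}
|\Delta_N(R^N\mu)(\phi)|\le C_\phi\theta^N\|\mu\|=o(1)\,\|R^N\mu\|.
\end{equation}

\emph{Step 2: exact local coincidence.} Call $t\in\R^d$ \emph{$N$-admissible} if there is a $Z\in\MM$ such that
\[
\mu^{\TT_N}=\mu^{\TT'_N+t}\ \text{ on }B(0,2)\qquad\text{for all }\mu\in Z.
\]
Adding an element of $V$ to $t$ preserves admissibility. By compactness, every infinite set of indices $N$ contains a subsequence along which
\begin{equation}\label{eq:subseq}
\TT_N\to\SS,\qquad\TT'_N\to\SS',\qquad R^NY\to Z\in\MM.
\end{equation}
Let $a_N,a'_N\to0$ be such that $\TT_N$ and $\TT'_N$ eventually agree with $\SS+a_N$ and $\SS'+a'_N$, respectively, on any given ball. By \eqref{eq:approx} and \eqref{eq:bound}, $\mu^\SS=\mu^{\SS'}$ for all $\mu\in Z$. So $a_N-a'_N$ is $N$-admissible for all large $N$ in the subsequence. Since the set of indices was arbitrary, there are $N$-admissible vectors $t_N\to0$, defined for all large $N$. After projecting them we may assume that $t_N\in V^\perp$.

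\emph{Step 3: consistency between scales.} By \eqref{eq:scale} and $R^{-1}\MM=\MM$, the vector $\xi t_{N+1}$ is also $N$-admissible. Suppose that $t_N\ne\xi t_{N+1}$ for infinitely many $N$, and choose among these indices a subsequence as in \eqref{eq:subseq}. Let $t$ be either $t_N$ or $\xi t_{N+1}$. For large $N$ in the subsequence, admissibility gives a $Z'\in\MM$ with
\[
\mu^\SS=\mu^{\SS'+a'_N-a_N+t}\ \text{ on }B(0,1)\qquad\text{for all }\mu\in Z'.
\]
For large $N$, Lemma \ref{lem:isolated} then gives $a'_N-a_N+t\in V(Z')=V$. Subtracting the two choices of $t$, we get $t_N-\xi t_{N+1}\in V\cap V^\perp=\{0\}$, a contradiction.

Thus $\xi^Nt_N$ equals a fixed vector $t$ for all large $N$. By \eqref{eq:scale}, the spaces
\[
\{\mu\in\EE_>:\mu^\TT=\mu^{\TT'+t}\text{ on }B(0,2\xi^N)\}
\]
have dimension at least $k$. They decrease to $Y_t$, so $\dim Y_t\ge k$, as required.

(2) If $\ww_=$ is a coboundary, then $\mu=\mu_=+\mu_<$ is tame by Lemmas \ref{lem:small} and \ref{lem:cob}. If also $\Phi^\TT=\Phi^{\TT'+t}$, then $\delta^\TT-\delta^{\TT'+t}=\mu^\TT-\mu^{\TT'+t}$ by \eqref{eq:delta}. Lemma \ref{lem:BD} gives $\TT\bd\TT'+t\bd\TT'$.

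(3) The hypothesis is that $V(\mu_>)=\{0\}$. For $\SS\in\X$ take $\varepsilon$ from Lemma \ref{lem:isolated} with $\SS'=\SS$. Let $U(\SS)$ be the set of tilings in $\X$ that agree with $\SS+a$ on $B(0,2)$ for some $|a|<\varepsilon/2$. This is a neighborhood of $\SS$, so finitely many of these sets, say $m_0$, cover $\X$.

Suppose that $\Phi^\TT=\Phi^{\TT'}$, and that $\TT_N$ and $\TT'_N$ lie in the same $U(\SS)$, with vectors $a$ and $a'$. For $\mu=R^N\mu_>$ we have $\mu^{\TT_N}=\mu^{\TT'_N}$, so $\mu^\SS=\mu^{\SS+a'-a}$ on $B(0,1)$. Hence $a'-a\in V(\mu)=\{0\}$. So $\TT_N$ and $\TT'_N$ agree on $B(0,2)$, and $\TT$ and $\TT'$ agree on $B(0,2\xi^N)$. Among any $m_0+1$ tilings with the same $\Phi$, some pair is in this situation for infinitely many $N$, and these two tilings coincide. So at most $m_0$ tilings share a given $\Phi$. By (1), every translation orbit in the BD class of $\TT$ contains a tiling whose distribution is $\Phi^\TT$. This proves (3).

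It remains to check the sufficient condition for $V(\mu_>)=\{0\}$. If the tiles have finite perimeter and $|\lambda_t|>\xi^{d-1}$, then $\mu_>\neq0$, and $\Phi^\TT\ne0$ by Lemma \ref{lem:flux}. By \eqref{eq:mean}, $\Phi^\TT$ is then not constant, so $V(\mu_>)\ne\R^d$. Suppose that an orthogonal map $O$ commutes with $\varrho$, meaning that it permutes the prototiles up to translation and $\varrho(OT)=O\varrho(T)$. This permutation commutes with $A$ and fixes $\one$, so \eqref{eq:Phi} gives $\Phi^{O\TT}(\phi)=\Phi^\TT(\phi\circ O)$. Hence $V(\mu_>)$ is $O$-invariant. If such maps act irreducibly, the proper subspace $V(\mu_>)$ must be $\{0\}$.
\end{proof}

\end{document}
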